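\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Cb}{\overline{\mathbb C}{}^{+}}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Eg}{\mathcal E}
\newcommand{\Mg}{\mathcal M}
\newcommand{\Sg}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\pb}{\mathbf p}
\newcommand{\Bb}{\mathbf B}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Point interactions in the plane]
{Point interactions in the plane: short proofs of the threshold
expansions and of the $L^p$-boundedness of wave operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

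\begin{abstract}
Cornean, Michelangeli and Yajima determined the threshold behaviour of the
two dimensional Laplacian with finitely many point interactions, and showed
that its wave operators are bounded in $L^p(\R^2)$, $1<p<\infty$, when the
threshold is regular. We give short proofs of both theorems. Adding one row
and one column to the matrix in the resolvent formula removes its logarithmic
divergence. A single diagonal rescaling then gives all four threshold
expansions, and the zero modes are read off from them. For the wave operators,
an elementary Bessel identity replaces Peral's theorem on Fourier integral
operators.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix distinct points $y_1,\dots,y_N\in\R^2$, forming a set $Y$, and real numbers
$\alpha_1,\dots,\alpha_N$. Let $\C^+=\{\operatorname{Im}z>0\}$. For
$z\in\Cb\setminus\{0\}$ put
\[
\Gg_z(x)=\frac i4H_0^{(1)}(z|x|),\qquad
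g=g(z)=-\frac1{2\pi}\log\frac z2+\frac i4-\frac\gamma{2\pi},\qquad
G_0(x)=-\frac{\log|x|}{2\pi},
\]
where $\gamma$ is Euler's constant. When $z\in\C^+$, convolution with $\Gg_z$ is
the resolvent $(H_0-z^2)^{-1}$ of $H_0=-\Delta$. Let $\Gamma(z)$ be the symmetric
$N\times N$ matrix with
\[
\Gamma(z)_{jj}=\alpha_j-g(z),\qquad \Gamma(z)_{jk}=-\Gg_z(y_j-y_k)\quad(j\ne k).
\]
The Schr\"odinger operator $H=H_{\alpha,Y}$ with point interactions at $Y$ is the
operator whose resolvent $R(z)=(H-z^2)^{-1}$ has the kernel
\begin{equation}\label{krein}
R(z)(x,x')=\Gg_z(x-x')+\sum_{j,k=1}^N\Gg_z(x-y_j)\,[\Gamma(z)^{-1}]_{jk}\,\Gg_z(x'-y_k).
\end{equation}
We take the following classical facts as our starting point.
\begin{enumerate}
\item There is a finite set $\Eg\subset i(0,\infty)$ such that $\Gamma(z)$ is
invertible on $\C^+\setminus\Eg$. For these $z$, \eqref{krein} is the resolvent of a
selfadjoint extension $H$ of $-\Delta|_{C_0^\infty(\R^2\setminus Y)}$, and $H$ commutes
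with complex conjugation \cite[Chapter II.4]{AGHH}.
\item The resolvents of $H$ and $H_0$ differ by an operator of finite rank, so the strong
limits $W_\pm=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist in $L^2(\R^2)$
\cite[Chapter X]{Kato}.
\item The Hankel function is bounded on $\{w\in\Cb:|w|\ge1\}$, and
\begin{equation}\label{small}
\frac i4H_0^{(1)}(w)=g(w)J_0(w)-\frac{w^2}{8\pi}+w^4A(w^2),\qquad
J_0(w)=1-\frac{w^2}4+\cdots,
\end{equation}
with $A$ entire \cite[\S10.8]{DLMF}. Note that $g(z|x|)=g(z)+G_0(x)$.
\item Hankel's expansions \cite[\S10.17]{DLMF}, which can be differentiated termwise, give
$H_0^{(1)}(t)$ and $J_0(t)+iJ_1(t)$ the same leading term
$(2/\pi t)^{1/2}e^{i(t-\pi/4)}$. Thus, for $\ell=0,1,2$ and $t\to+\infty$,
\begin{equation}\label{large}
\partial_t^\ell H_0^{(1)}(t)=O(t^{-1/2}),\qquad
\partial_t^\ell\big(H_0^{(1)}-J_0-iJ_1\big)(t)=O(t^{-3/2}).
\end{equation}
\end{enumerate}

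The statements require some notation. The products $a\cdot a'=\sum a_ja_j'$ and
$\la f,f'\ra=\int ff'$ are bilinear, and $\psi\otimes\psi$ is the operator with kernel
$\psi(x)\psi(x')$. We write $L^2_\sigma=\la x\ra^{-\sigma}L^2(\R^2)$, and $\Bb_\sigma$ for
the space of bounded operators from $L^2_\sigma$ to $L^2_{-\sigma}$. Let
$\one=(1,\dots,1)\in\R^N$, let $S$ be the orthogonal projection onto $\one^\perp$, and define
the matrix $D$ by
\[
D_{jj}=\alpha_j,\qquad D_{jk}=-G_0(y_j-y_k)\quad(j\neq k).
\]
To $v=(a,b)\in\R^N\times\R$ we attach
\[
\psi_v(x)=b+\sum_ja_jG_0(x-y_j),\qquad \pb(v)=\sum_ja_jy_j\in\R^2 .
\]
Then $-\Delta\psi_v=\sum a_j\delta_{y_j}$, so $v\mapsto\psi_v$ is injective. If
$\one\cdot a=0$, Taylor's formula gives
\begin{equation}\label{infty}
\psi_v(x)=b+\frac{\pb(v)\cdot x}{2\pi|x|^2}+O(|x|^{-2})\qquad(|x|\to\infty),
\end{equation}
and this may be differentiated. The threshold is governed by the subspaces
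\begin{gather*}
Z_1=\{(a,b):\one\cdot a=0,\ Da=b\one\},\\
Z_2=\{v\in Z_1:b=0\},\qquad Z_3=\{v\in Z_2:\pb(v)=0\}.
\end{gather*}
The map $(a,b)\mapsto a$ identifies $Z_1$ with the kernel of $SDS$ in $S\R^N$. We say that
$H$ is of \emph{regular type} if $Z_1=0$, that is, if $SDS$ is invertible in $S\R^N$.

The first result is the threshold theorem of Cornean, Michelangeli and Yajima
\cite[Theorem 1.1]{CMY}, with the corrections described in the remarks below.

\begin{theorem}\label{th:threshold}
Let $\sigma>1$. The $\Bb_\sigma$-valued function $R(z)$ extends continuously to
$\Cb\setminus(\Eg\cup\{0\})$. As $z\to0$ in $\Cb$, the following hold in the norm of
$\Bb_\sigma$.
\begin{enumerate}
\item[(1)] $R(z)$ extends continuously to $z=0$ if and only if $H$ is of regular type. In
that case, with $\widehat G(x)=(G_0(x-y_j))_{j}$ and $w(x)=S(\widehat G(x)+N^{-1}D\one)$,
\begin{align*}
R(z)(x,x')={}&G_0(x-x')-N^{-1}\one\cdot\big(\widehat G(x)+\widehat G(x')\big)
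-N^{-2}\one\cdot D\one\\
&+w(x)\cdot(SDS)^{-1}w(x')+O(g^{-1}).
\end{align*}
\item[(2)] Otherwise exactly one of the following occurs.
\begin{enumerate}
\item[(a)] \emph{($s$-wave resonance)} $Z_1\ne0=Z_2$. Then $Z_1$ is spanned by one vector
$v$ with $b=1$, and
\[
R(z)=g\,\psi_v\otimes\psi_v+O(1).
\]
\item[(b)] \emph{($p$-wave resonance)} $Z_2\ne0=Z_3$. Then $Z_2$ has a basis
$v_1,\dots,v_n$, $n\le2$, for which the $\pb(v_i)$ are orthonormal, and
\[
R(z)=-\frac2{z^2g}\sum_{i=1}^n\psi_{v_i}\otimes\psi_{v_i}+O(z^{-2}g^{-2}).
\]
\item[(c)] \emph{(Zero eigenvalue)} $Z_3\ne0$. Then $Z_3$ has a basis $v_1,\dots,v_n$ for
which the $\psi_{v_i}$ are orthonormal in $L^2(\R^2)$, and
\[
R(z)=-\frac1{z^2}\sum_{i=1}^n\psi_{v_i}\otimes\psi_{v_i}+O(z^{-2}g^{-1}).
\]
This is the only case in which $0$ is an eigenvalue of $H$, and the $\psi_{v_i}$ span the
eigenspace.
\end{enumerate}
\end{enumerate}
\end{theorem}

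\noindent\textbf{Remarks.}
(1) In \cite{CMY} the cases are described by the projection $T$ onto the kernel of $SDS$ in
$S\C^N$. On $Z_1$ we have $a\cdot D^2a=Nb^2$. Hence $TD^2T$ has rank at most one, its kernel
in $T\C^N$ corresponds to $Z_2$, and case (a) is the case where it is invertible. The matrices
$\Gg_1(Y)$ and $\Gg_2(Y)$ of \cite{CMY} are $-N^{-1}$ times the upper left blocks of the
matrices $M_2$ and $M_3$ in \eqref{expansion}. By Lemma \ref{lm:radical}, the compression of
$\Gg_1(Y)$ to $Z_2$ has kernel $Z_3$, and that of $\Gg_2(Y)$ to $Z_3$ is invertible. Formula
\eqref{master} gives the leading terms in (b) and (c) in the basis-free form used in \cite{CMY}.

(2) The April 2018 version of \cite{CMY} asserts that $TD^2T$ vanishes whenever it is singular.
When it does vanish, $Z_2=Z_1$ and our cases are exactly those stated there. It need not
vanish, however. Take $Y=\{(-1,0),(0,0),(1,0)\}$ and $\alpha=c\,(1,-1,1)$ with
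$c=(2\pi)^{-1}\log2$. Then $D(1,0,-1)=0$ and $D(1,-2,1)=2c\one$, so $\dim Z_1=2$, $\dim Z_2=1$
and $Z_3=0$. We therefore use the corrected division into cases found in \cite[\S1]{Ya1}.
We have also corrected the sign of $N^{-1}D\one$ in (1) and (a), and the constant in (a), and
have excluded the poles $\Eg$. The remainder in (b) is smaller than the $O(z^{-2})$ stated in
\cite{CMY}.

\medskip
The description of the zero modes \cite[Proposition 1.2]{CMY} will be a by-product.

\begin{proposition}\label{pr:modes}
The kernel of $H$ consists of the functions $\sum_ja_jG_0(x-y_j)$ with $a\in\C^N$ and
$\sum_ja_j=0$, $\sum_ja_jy_j=0$, $Da=0$.
\end{proposition}

The last result is \cite[Theorem 1.3]{CMY}.

\begin{theorem}\label{th:Lp}
If $H$ is of regular type, then $W_+$ and $W_-$ extend to bounded operators in $L^p(\R^2)$
for every $1<p<\infty$.
\end{theorem}

In \cite{CMY}, $\Gamma(z)$ is inverted by successive applications of the lemma of Jensen and
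Nenciu \cite{JN}. The cancellation of the divergent terms in \eqref{krein} is then followed
case by case, and the zero modes are found separately. The proof of Theorem \ref{th:Lp} there
adapts the stationary formula of \cite{DMSY} and uses Peral's endpoint theorem \cite{Peral} at
high energy. Yajima \cite{Ya1} later determined the range of $p\in(1,\infty)$ for every type of
threshold, an extension which we do not reprove. He uses the same inversion scheme and quotes
the high energy estimate from \cite{CMY}. In \cite{Ya2}, which concerns potentials, he shortens
the computation of the kernel of the operator $K$ of Section \ref{s:Lp}, and again treats the
Hankel multiplier by Peral's theorem. For expansions of the same shape for compactly supported
perturbations, obtained by another method, see Christiansen and Datchev \cite{CD}. For endpoint
bounds in the case of potentials, see Cheng, Miao and Yao \cite{CMiY}.

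Our simplifications are of two kinds. At the threshold, we rewrite \eqref{krein} exactly in
terms of a bordered matrix, so that every ingredient has a limit at $z=0$, and we invert this
matrix in one step. For the wave operators, the symmetry $\Gg_{|\xi|}(x)=\Gg_{|x|}(\xi)$ gives
the kernel of $K$ in one line, and \eqref{large} reduces the oscillating multiplier to an average
of translations and Riesz transforms. The theorems of M.~Riesz and Mikhlin are the only
nontrivial $L^p$ estimates we quote.

Several ideas are borrowed. The factorization of the wave operator through $K$, the Hilbert
transform in the variable $|x|^2$, the use of Mikhlin's theorem at low energy and the finite
Neumann series at high energy all come from \cite{CMY}. Bordering a matrix is the standard device
of Grushin problems \cite{SZ}, and diagonal rescaling is familiar from Lidskii's perturbation
theory \cite{MBO}. The matrix $M_0$ and the last identity in \eqref{forms} have well-known
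counterparts in the theory of thin plate splines \cite{Du}. The stationary formula is derived by
Cook's method, and the use of spherical means for wave multipliers is modelled on Kirchhoff's
formula.

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{s:matrix} introduces the bordered matrix and inverts it.
\item Section \ref{s:threshold} deduces Theorem \ref{th:threshold} and Proposition \ref{pr:modes}.
\item Section \ref{s:Lp} proves Theorem \ref{th:Lp}. It uses only \S\ref{ss:real} and
\S\ref{ss:border}.
\end{itemize}

\section{The inverse of $\Gamma(z)$ and its behaviour for small $z$}\label{s:matrix}

\subsection{Real values of $z$}\label{ss:real}
We begin with a standard positivity argument (compare \cite{GMZ}).

\begin{lemma}\label{lm:real}
$\Gamma(\lam)$ is invertible for $\lam\in\R\setminus\{0\}$.
\end{lemma}

\begin{proof}
Since $\Gamma(-\lam)=\overline{\Gamma(\lam)}$, we may take $\lam>0$. Then
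$\operatorname{Im}\Gamma(\lam)_{jk}=-\frac14J_0(\lam|y_j-y_k|)$ for all $j,k$. If
$\Gamma(\lam)a=0$, it follows that
\[
0=\operatorname{Im}\big(\bar a\cdot\Gamma(\lam)a\big)
=-\frac1{8\pi}\int_{\mathbb S^1}\Big|\sum_ja_je^{i\lam\omega\cdot y_j}\Big|^2d\omega .
\]
So the sum vanishes at $\omega=(\cos\theta,\sin\theta)$ for all real $\theta$, hence for all
complex $\theta$. Rotate the axes so that the second coordinates $y_{j,2}$ are distinct, and take
$\theta=-is$ with $s\to+\infty$. The terms have moduli $|a_j|e^{\lam y_{j,2}\sinh s}$, and these
rates are distinct. Hence $a=0$.
\end{proof}

\subsection{The bordered matrix}\label{ss:border}
For $z\in\Cb$ with $0<|z|<1$ we have $g\ne0$, and we define
\[
M(z)=\begin{pmatrix}\Gamma(z)+g\,\one\one^t&-\one\\-\one^t&g^{-1}\end{pmatrix},
\qquad
\Phi_z(x)=\begin{pmatrix}\big(\Gg_z(x-y_j)-g\big)_{j}\\1\end{pmatrix}.
\]

\begin{lemma}\label{lm:border}
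If $M(z)$ is invertible, then so is $\Gamma(z)$, its inverse is the upper left $N\times N$ block of
$M(z)^{-1}$, and
\begin{equation}\label{krein2}
R(z)(x,x')=\big(\Gg_z(x-x')-g\big)+\Phi_z(x)\cdot M(z)^{-1}\Phi_z(x').
\end{equation}
\end{lemma}

\begin{proof}
We have $M=L^t\operatorname{diag}(\Gamma,g^{-1})L$, where $L(a,b)=(a,b-g\,\one\cdot a)$. The inverse
of $L^t$ is $(u,s)\mapsto(u+gs\one,s)$. Therefore
\[
(u,s)\cdot M^{-1}(u',s')=(u+gs\one)\cdot\Gamma^{-1}(u'+gs'\one)+gss'.
\]
Take $s=s'=0$ for the assertion about the block. For \eqref{krein2}, take $(u,s)=\Phi_z(x)$ and
$(u',s')=\Phi_z(x')$, and compare with \eqref{krein}.
\end{proof}

Put $E(x)=(8\pi)^{-1}|x|^2(1-\log|x|)$, with $E(0)=0$. By \eqref{small},
\begin{equation}\label{expansion}
M(z)=\sum_{l=0}^3\ep_lM_l+O(z^4g),\qquad
(\ep_0,\ep_1,\ep_2,\ep_3)=(1,\ g^{-1},\ z^2g,\ z^2).
\end{equation}
Here the $M_l$ are the real symmetric matrices given, for $v=(a,b)$ and $v'=(a',b')$, by
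\begin{align*}
M_0v&=(Da-b\one,\ -\one\cdot a),& v\cdot M_1v'&=bb',\\
v\cdot M_2v'&=\frac14\sum_{j,k}a_ja_k'|y_j-y_k|^2,&
v\cdot M_3v'&=\sum_{j,k}a_ja_k'E(y_j-y_k).
\end{align*}
In particular $\ker M_0=Z_1$.

\begin{corollary}\label{co:low}
If $H$ is of regular type, then $\|\partial_\lam^\ell\Gamma(\lam)^{-1}\|\le C\lam^{-\ell}$ for
$0<\lam\le2$ and $\ell=0,1,2$.
\end{corollary}

\begin{proof}
By \eqref{small}, each entry of $M(\lam)$ is either $g^{-1}$ or of the form
$A_1(\lam^2)+\lam^2gA_2(\lam^2)$ with $A_1,A_2$ entire. So $(\lam\partial_\lam)^\ell M(\lam)$ is
bounded near $0$. Since $M(\lam)$ tends to the invertible matrix $M_0$, the same is true of
$(\lam\partial_\lam)^\ell M(\lam)^{-1}$, and hence of its block
$(\lam\partial_\lam)^\ell\Gamma(\lam)^{-1}$. Away from $0$, use Lemma \ref{lm:real}.
\end{proof}

\subsection{Inversion by rescaling}
Set $Z_0=\R^{N+1}$ and $Z_4=0$. The \emph{radical} of a symmetric bilinear form on a space is the
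set of vectors which pair to zero with the whole space.

\begin{lemma}\label{lm:radical}
For $v,v'$ in $Z_1$, $Z_2$, $Z_3$ respectively,
\begin{equation}\label{forms}
v\cdot M_1v'=bb',\qquad v\cdot M_2v'=-\tfrac12\,\pb(v)\cdot\pb(v'),\qquad
v\cdot M_3v'=-\la\psi_v,\psi_{v'}\ra .
\end{equation}
Consequently, for $l=0,1,2,3$, the radical of the form $M_l$ on $Z_l$ is $Z_{l+1}$.
\end{lemma}

\begin{proof}
The first identity is the definition of $M_1$. The second follows on expanding $|y_j-y_k|^2$,
because $\sum a_j=\sum a'_k=0$. For the third, let $\phi(x)=\sum_ka'_kE(x-y_k)$. This is a $C^1$
function, and $\Delta\phi=\psi_{v'}$ because $\Delta E=G_0$. As $r=|x|\to\infty$ we have
$\phi=O(r\log r)$ and $\nabla\phi=O(\log r)$, since $\sum a'_k=0$. By \eqref{infty},
$\psi_v=O(r^{-2})$ and $\nabla\psi_v=O(r^{-3})$. The boundary terms in Green's formula on large
discs therefore tend to zero, and
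\[
v\cdot M_3v'=\sum_ja_j\phi(y_j)=\la-\Delta\psi_v,\phi\ra=-\la\psi_v,\psi_{v'}\ra .
\]
The last assertion follows from \eqref{forms}, from $\ker M_0=Z_1$ and from the injectivity of
$v\mapsto\psi_v$.
\end{proof}

Let $m\in\{0,1,2,3\}$ be the largest index with $Z_m\ne0$. For $l\le m$, let $P_l$ be the
orthogonal projection onto $Z_l\ominus Z_{l+1}$, so that $P_0+\dots+P_m=1$ and $P_m$ projects onto
$Z_m$. By Lemma \ref{lm:radical}, $B_l=P_lM_lP_l$ is invertible in the range of $P_l$. We extend
its inverse by zero.

\begin{lemma}\label{lm:inverse}
For small $z\in\Cb\setminus\{0\}$ the matrix $M(z)$ is invertible, and
\[
M(z)^{-1}=\ep_m^{-1}\big(B_m^{-1}+O(g^{-1})\big).
\]
\end{lemma}

\begin{proof}
The scales in \eqref{expansion} satisfy $\ep_{l+1}=O(\ep_l/g)$ and $z^4g=O(\ep_3/g)$. By Lemma
\ref{lm:radical}, $P_kM_nP_l=0$ when $n\le k$ and $n<l$. Also $M_0P_l=M_1P_l=0$ for $l\ge2$.
Hence
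\begin{gather*}
P_lMP_l=\ep_l\big(B_l+O(g^{-1})\big),\qquad P_lMP_{l+1}=O(\ep_{l+1}),\\
P_kMP_l=O(z^2g)\quad(l\ge k+2).
\end{gather*}
Choose any square roots and put $\Theta=\sum_l\ep_l^{-1/2}P_l$. In $\Theta M\Theta$, the blocks
next to the diagonal are $O(|\ep_{l+1}/\ep_l|^{1/2})=O(|g|^{-1/2})$. Those with $l\ge k+2$ are
$O(|z||g|^{3/2})$, which is smaller still. Since $M$ is symmetric, we obtain
\[
\Theta M\Theta=B+X+O(g^{-1}),
\]
where $B=\sum_lB_l$ is invertible and block diagonal, and $X=O(|g|^{-1/2})$ has zero diagonal
blocks. Thus $M$ is invertible for small $z$. Write $\ep_m^{1/2}\Theta=P_m+\Theta'$, where
$\Theta'=O(|g|^{-1/2})$ involves only the $P_l$ with $l<m$. Then
\[
\ep_mM^{-1}=(P_m+\Theta')\big(B^{-1}-B^{-1}XB^{-1}+O(g^{-1})\big)(P_m+\Theta').
\]
The terms of order $|g|^{-1/2}$ are $P_mB^{-1}\Theta'$, $\Theta'B^{-1}P_m$ and
$P_mB^{-1}XB^{-1}P_m$, and all three vanish. What remains is $B_m^{-1}+O(g^{-1})$.
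\end{proof}

\section{Proof of Theorem \ref{th:threshold} and Proposition \ref{pr:modes}}\label{s:threshold}

\subsection{A formula covering all cases}
We estimate norms in $\Bb_\sigma$ by the norm of the kernel in
$L^2_{-\sigma}\otimes L^2_{-\sigma}$. Locally uniformly in $z\in\Cb\setminus\{0\}$ we have
$|\Gg_z(x)|\le C(1+|G_0(x)|)$. So \eqref{krein}, Lemma \ref{lm:real} and dominated convergence
give the continuity of $R(z)$ on $\Cb\setminus(\Eg\cup\{0\})$.

Fix $0<\delta<\min(1,\sigma-1)$. The function $\frac i4H_0^{(1)}(w)-g(w)$ is $O(|w|^\delta)$ on all
of $\Cb\setminus\{0\}$: near $0$ by \eqref{small}, and at infinity because it grows only
logarithmically. Thus
\[
|\Gg_z(x)-g-G_0(x)|\le C|z|^\delta|x|^\delta .
\]
It follows that $\Gg_z(x-x')-g=G_0(x-x')+O(|z|^\delta)$ in $\Bb_\sigma$, and that
$\Phi_z=\Phi_0+O(|z|^\delta)$ in $L^2_{-\sigma}$, where $\Phi_0=(\widehat G,1)$. Inserting this and
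Lemma \ref{lm:inverse} into \eqref{krein2}, we get
\begin{equation}\label{master}
R(z)(x,x')=G_0(x-x')+\ep_m^{-1}\,\Phi_0(x)\cdot B_m^{-1}\Phi_0(x')+O(\ep_m^{-1}g^{-1}).
\end{equation}

\subsection{The singular cases}
Let $m\ge1$. The term $G_0(x-x')$ is then absorbed by the remainder. Note that
$v\cdot\Phi_0=\psi_v$. If $(v_i)$ is a basis of $Z_m$ with $v_i\cdot M_mv_j=c\,\delta_{ij}$, then
$B_m^{-1}=c^{-1}\sum_iv_iv_i^t$, and \eqref{master} becomes
\[
R(z)=\frac1{c\,\ep_m}\sum_i\psi_{v_i}\otimes\psi_{v_i}+O(\ep_m^{-1}g^{-1}).
\]
For $m=1,2,3$, the map $v\mapsto b$, $v\mapsto\pb(v)$, $v\mapsto\psi_v\in L^2$ respectively is
injective on $Z_m$. This gives the bases in (a), (b), (c) and the bounds on their sizes. By
\eqref{forms}, they satisfy the above condition with $c=1$, $-\frac12$, $-1$. The three expansions
follow. In each of them $R(z)$ is unbounded as $z\to0$, which proves the ``only if'' part of (1).

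\subsection{The regular case}
Let $m=0$, so that $B_0=M_0$. By \eqref{master}, $R(z)$ has a limit at $0$, with error
$O(g^{-1})$. To compute it, we solve $M_0(a,b)=(u',1)$, that is, $Da-b\one=u'$ and
$\one\cdot a=-1$. The solution is
\[
a=-N^{-1}\one+(SDS)^{-1}S(u'+N^{-1}D\one),\qquad b=N^{-1}\one\cdot(Da-u').
\]
Hence $(u,1)\cdot M_0^{-1}(u',1)=(u+N^{-1}D\one)\cdot a-N^{-1}\one\cdot u'$. With
$u=\widehat G(x)$ and $u'=\widehat G(x')$, this gives the formula in (1).

\subsection{The zero modes}
By the spectral theorem, $\kappa^2R(i\kappa)$ converges strongly, as $\kappa\downarrow0$, to the
orthogonal projection onto $\ker H$. By the expansions just proved, it converges in $\Bb_\sigma$ to
$0$ if $Z_3=0$, and to $\sum_i\psi_{v_i}\otimes\psi_{v_i}$ in case (c). The two limits agree on the
dense subspace $L^2_\sigma$. So $\ker H$ is the complex span of $\{\psi_v:v\in Z_3\}$. This proves
Proposition \ref{pr:modes} and the last sentence of Theorem \ref{th:threshold}. \qed

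\section{Proof of Theorem \ref{th:Lp}}\label{s:Lp}

Complex conjugation interchanges $W_+$ and $W_-$, so we consider $W_-$. We write
$\hat u(\xi)=(2\pi)^{-1}\int e^{-ix\cdot\xi}u(x)\,dx$ and $\tau_yu=u(\cdot-y)$, and denote by
$f(|\nabla|)$ the Fourier multiplier with symbol $f(|\xi|)$. Let $\Sg_*$ be the space of $u$ with
$\hat u\in C_0^\infty(\R^2\setminus\{0\})$. It is dense in $L^2\cap L^p$ for $1<p<\infty$, and it is
preserved by translations and, by Lemma \ref{lm:real}, by the multipliers
$[\Gamma^{-1}]_{jk}(|\nabla|)$. We shall use two textbook results \cite{Stein}, valid for
$1<p<\infty$.
\begin{itemize}
\item (M.~Riesz) The operators $U\mapsto\int_\R(s-t-i\ep)^{-1}U(s)\,ds$ are bounded in $L^p(\R)$,
uniformly in $\ep>0$.
\item (Mikhlin) If $f\in C^2(\R^2\setminus\{0\})$ and
$|\partial^\beta f(\xi)|\le C|\xi|^{-|\beta|}$ for $|\beta|\le2$, then the Fourier multiplier with
symbol $f$ is bounded in $L^p(\R^2)$.
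\end{itemize}

\subsection{The stationary formula}
For $u\in\Sg_*$ and $x\neq0$, define
\[
Ku(x)=\frac1{2\pi}\int_{\R^2}\Gg_{|\xi|}(x)\,\hat u(\xi)\,d\xi .
\]

\begin{lemma}\label{lm:stationary}
For $u\in\Sg_*$,
\begin{equation}\label{stationary}
W_-u=u+\sum_{j,k=1}^N\tau_{y_k}\,K\,[\Gamma^{-1}]_{jk}(|\nabla|)\,\tau_{-y_j}u .
\end{equation}
\end{lemma}

\begin{proof}
Applying $-\Delta-z^2$ to \eqref{krein} shows that every $\phi$ in the domain of $H$ satisfies
$-\Delta\phi=H\phi+\sum_jq_j(\phi)\delta_{y_j}$ in the sense of distributions, where
\begin{equation}\label{charge}
q_j(R(z)f)=\sum_k[\Gamma(z)^{-1}]_{jk}\,\la f,\tau_{y_k}\Gg_z\ra\qquad
(f\in L^2,\ z\in\C^+\setminus\Eg).
\end{equation}
In particular the functionals $q_j$ are continuous in the graph norm of $H$.

Let $f\in C_0^\infty(\R^2\setminus Y)$, $f_t=e^{-itH}f$, $u_t=e^{itH_0}u$ and
$F(t)=\la f_t,u_t\ra$. Since $H$ is real and selfadjoint, $F(t)=\la f,e^{-itH}e^{itH_0}u\ra$, which
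tends to $\la f,W_-u\ra$ as $t\to+\infty$. Moreover
\[
F'(t)=i\la-\Delta f_t-Hf_t,u_t\ra=i\sum_jq_j(f_t)\,u_t(y_j).
\]
The factors $q_j(f_t)$ are bounded in $t$, and
$u_t(y_j)=(2\pi)^{-1}\int e^{iy_j\cdot\xi+it|\xi|^2}\hat u(\xi)\,d\xi$. If $z\in\C^+$ and
$z^2=|\xi|^2+i\ep$ with $\ep>0$, then $i\int_0^\infty e^{itz^2}f_t\,dt=R(z)f$ in the graph norm.
Abel summation and Fubini's theorem now give
\[
\la f,W_-u-u\ra=\lim_{\ep\downarrow0}\int_0^\infty e^{-\ep t}F'(t)\,dt
=\lim_{\ep\downarrow0}\sum_j\frac1{2\pi}\int q_j(R(z)f)\,e^{iy_j\cdot\xi}\hat u(\xi)\,d\xi .
\]
By Lemma \ref{lm:real}, the right side of \eqref{charge} converges to its value at $z=|\xi|$,
uniformly on the support of $\hat u$. This yields \eqref{stationary} paired with $f$.
\end{proof}

\subsection{The operator $K$}

\begin{lemma}\label{lm:K}
For $1<p<\infty$ and $u\in\Sg_*$, we have $\|Ku\|_p\le C_p\|u\|_p$.
\end{lemma}

\begin{proof}
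We have $\Gg_{|\xi|}(x)=\Gg_{|x|}(\xi)$, and for $z\in\C^+$ the Fourier transform of $\Gg_z$ is
$(2\pi)^{-1}(|y|^2-z^2)^{-1}$. Taking $z^2=|x|^2+i\ep$, we obtain
\[
Ku(x)=\lim_{\ep\downarrow0}\frac1{4\pi^2}\int_{\R^2}\frac{u(y)\,dy}{|y|^2-|x|^2-i\ep}
=\lim_{\ep\downarrow0}\frac1{4\pi}\int_0^\infty\frac{U(s)\,ds}{s-|x|^2-i\ep},
\]
where $U(s)$ is the mean of $u$ over the circle $|y|^2=s$. The variable $t=|x|^2$ carries Lebesgue
measure on $\R^2$ to $\pi\,dt$. Hence the theorem of M.~Riesz, Fatou's lemma and Jensen's
inequality give $\|Ku\|_p^p\le C\pi\int_0^\infty|U(s)|^p\,ds\le C\|u\|_p^p$.
\end{proof}

\subsection{The multiplier $\Gamma^{-1}$}
Let $\Mg$ be the algebra of symbols whose Fourier multipliers are bounded in $L^p(\R^2)$ for all
$1<p<\infty$. We regard functions of $\lam>0$ as symbols by putting $\lam=|\xi|$, and say that a
matrix is in $\Mg$ if its entries are. The algebra $\Mg$ contains the following functions.
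\begin{enumerate}
\item[(i)] Every $f(\lam)$ with $|f^{(\ell)}(\lam)|\le C\lam^{-\ell}$ for $\ell\le2$. This is
Mikhlin's theorem.
\item[(ii)] Every $f(\lam)$ which vanishes for $\lam\le1$ and has $f^{(\ell)}(\lam)=O(\lam^{-3/2})$
for $\ell\le2$. Indeed $f(|\xi|)\in H^2(\R^2)$, so its inverse Fourier transform lies in $L^2_2$,
which is contained in $L^1$ by the Cauchy--Schwarz inequality.
\item[(iii)] The functions $(J_0+iJ_1)(r\lam)$, $r>0$. Indeed, Bessel's integrals give
\[
(J_0+iJ_1)(r|\xi|)=\frac1{2\pi}\int_{\mathbb S^1}
\Big(1+\omega\cdot\frac\xi{|\xi|}\Big)e^{ir\omega\cdot\xi}\,d\omega .
\]
Here $e^{ir\omega\cdot\xi}$ is the symbol of a translation, and $\xi_1/|\xi|$ and $\xi_2/|\xi|$ satisfy
Mikhlin's condition.
\end{enumerate}

\begin{lemma}\label{lm:multiplier}
If $H$ is of regular type, then $\Gamma^{-1}\in\Mg$.
\end{lemma}

\begin{proof}
Let $\eta(\lam)$ be smooth, equal to $0$ for $\lam\le1$ and to $1$ for $\lam\ge2$. Write
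$\Gamma=\Lambda-Q$, where $\Lambda=\operatorname{diag}(\alpha_j-g)$. Since $|\alpha_j-g|\ge\frac14$
and $\lam g'=-1/2\pi$, we have $\Lambda^{-1}\in\Mg$ by (i). The nonzero entries of $Q$ are
$\frac i4H_0^{(1)}(\lam|y_j-y_k|)$. By \eqref{large}, each entry of $\eta Q$ is a constant times $\eta$
times a function of type (iii), plus a function of type (ii). Therefore $V=\eta\Lambda^{-1}Q$ is in
$\Mg$.

Iterating $\Gamma^{-1}=\Lambda^{-1}+\Lambda^{-1}Q\Gamma^{-1}$ gives
\[
\Gamma^{-1}=(1-\eta^3)\Gamma^{-1}+(\eta^3+\eta^2V+\eta V^2)\Lambda^{-1}+V^3\Gamma^{-1}.
\]
The first term is of type (i) by Corollary \ref{co:low}, and the second is in the algebra $\Mg$. For
the third, let $\lam\ge1$. By \eqref{large}, $V$ and its first two derivatives are $O(\lam^{-1/2})$.
The matrix $\Gamma^{-1}=(1-\Lambda^{-1}Q)^{-1}\Lambda^{-1}$ is bounded, by Lemma \ref{lm:real} and
because $\Lambda^{-1}Q\to0$. Its first two derivatives are bounded because $\Gamma'$ and $\Gamma''$
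are. Hence $V^3\Gamma^{-1}$ is of type (ii).
\end{proof}

By Lemmas \ref{lm:K} and \ref{lm:multiplier}, every factor in \eqref{stationary} is bounded in
$L^p(\R^2)$. Thus $\|W_-u\|_p\le C_p\|u\|_p$ for $u\in\Sg_*$, and Theorem \ref{th:Lp} follows by
density. \qed

\end{document}
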